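# Compatibility and Factorization of the Symmetric Linear Bäcklund Transformation in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact compatibility conditions of the $n$ dimensional linear Bäcklund transformation of Shinzawa and Saito, for regular potentials of every rank, and reduce them to coupled Hirota equations. We also classify the generic families of Bäcklund pairs of maximal size: each factors through a unique solution of the Hirota equation and is locally spanned by Casoratians.

## 1 Introduction

Much of soliton theory is contained in one three-term lattice equation, the Hirota bilinear difference equation (HBDE) [1, 2]. Its Bäcklund transformation is linear in each of the two functions it connects, so either of them can serve as the potential of a linear problem for the other. Shinzawa and Saito [3] wrote this linear Bäcklund transformation (LBT) as an antisymmetric $4\times4$ system whose Pfaffian is HBDE. They extended it to an $n\times n$ system and proposed the vanishing of the determinant as a higher dimensional HBDE.

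For $n=4$ this condition is also sufficient for solvability [4]. For larger $n$ it is only necessary. Preliminary results on the trilinear case were reported in [5], but to our knowledge the true compatibility conditions have not been found. A complete theory exists for three-term linear problems, in the form of Doliwa's Desargues maps [6]. Longer relations are known as identities for $\tau$ functions of the KP hierarchy [7, 8], where the potential is assumed to solve HBDE from the start. We make no such assumption.

In §2 we fix the notation and show that the determinant condition is insufficient for every $n\ge5$. In §3 we derive the necessary and sufficient conditions, and we parametrize compatible linear problems of any corank by solutions of coupled Hirota equations. In §4 we prove that $p$ potentials can share $q$ wave functions in general position only if $p+q\le n-1$, and that equality forces a hidden solution of HBDE. In §5 we solve these extremal problems completely and obtain compatible potentials of every rank.

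## 2 Hirota Bilinear Difference Equation and the $n$ Dimensional LBT

Fix $n\ge4$ and put $[n]=\{1,\dots,n\}$. Let $e_j$ be the unit vectors of $\mathbb Z^n$, and set
$$e_J=\sum_{j\in J}e_j,\qquad \mathbf 1=e_{[n]},\qquad \Lambda_s=\Big\{k\in\mathbb Z^n:\sum_j k_j=s\Big\}.$$
We abbreviate $L\cup\{i,j\}$ to $Lij$, and write $\nu(j,I)$ for the number of elements of $I$ smaller than $j$. Functions are complex valued.

For $\tau$ on $\Lambda_t$, with $\tau_{ij}=\tau(k+e_i+e_j)$, HBDE reads
$$\tau_{ij}\tau_{lm}-\tau_{il}\tau_{jm}+\tau_{im}\tau_{jl}=0\qquad(i<j<l<m,\ k\in\Lambda_{t-2}).\tag{1}$$
By a *$\tau$ function* we mean a nowhere vanishing solution of (1).

Call a $c$ dimensional subspace $K\subset\mathbb C^n$ *generic* if none of its Plücker coordinates $\Delta_J$, $|J|=c$, vanishes. Any $c$ components of a vector of $K$ can then be chosen freely, and they determine the others. We use three classical facts.

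**(P1)** Nonzero numbers $\Delta_J$ are the Plücker coordinates of a subspace if and only if
$$\Delta_{Lij}\Delta_{Llm}-\Delta_{Lil}\Delta_{Ljm}+\Delta_{Lim}\Delta_{Ljl}=0$$
for all $|L|=c-2$ and $i<j<l<m$ outside $L$.

**(P2)** A vector $x$ lies in $K$ if and only if $\sum_{j\in I}(-1)^{\nu(j,I)}\Delta_{I\setminus j}\,x_j=0$ for all $|I|=c+1$. For generic $K$ this is, up to a factor, the only relation among the $x_j$ with $j\in I$.

**(P3)** Two subspaces of $\mathbb C^I$ of complementary dimensions are orthogonal for $\sum_{j\in I}(-1)^{\nu(j,I)}x_jx'_j$ if and only if their Plücker vectors $(\Delta_J)$ and $(\Delta'_{I\setminus J})$ are proportional.

The LBT of [3] couples a potential $f$ on $\Lambda_{n-2}$ to a wave function $g$ on $\Lambda_1$:
$$\sum_{j}G_{ij}(k)\,g(k+e_j)=0,\qquad G_{ij}(k)=a_{ij}\,f(k+\mathbf 1-e_i-e_j),\tag{2}$$
for $i\in[n]$ and $k\in\Lambda_0$. We take $a_{ij}=-a_{ji}$, with $a_{ij}\neq0$ for $i\ne j$.

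The coefficients are a matter of gauge. Write $a_{ij}=b_{ij}(-1)^{i+j}\operatorname{sgn}(j-i)$, so that $b$ is symmetric, and put $\chi(k)=\prod_{i<j}b_{ij}^{k_ik_j}$. Then
$$\chi(k-e_i-e_j)\,\chi(k+e_j)=b_{ij}\,\chi(k)\,\chi(k-e_i).$$
Replacing $g(k)$ by $\chi(k)g(k)$ and $f(k)$ by $\chi(k-\mathbf 1)f(k)$ therefore makes every $b_{ij}$ equal to 1. We use this gauge except in examples.

For $u$ on $\Lambda_s$ and $v$ on $\Lambda_t$, with $0\le t-s\le n-3$, write $u\prec v$ if
$$\sum_{j\in I}(-1)^{\nu(j,I)}\,u(k+e_j)\,v(k+e_I-e_j)=0\qquad(k\in\Lambda_{s-1},\ |I|=t-s+2).\tag{3}$$
Then (2) says exactly that $g\prec f$. The inversion $k\to-k$ preserves (1) and reverses $\prec$. This is the dual symmetry of [3].

The condition $\det G=0$ does not make (2) solvable for any $n\ge5$. To see this, take $f=1$ and $a_{ij}=z_i-z_j$ with distinct $z_j$, and then change $a_{12}=-a_{21}$ to another nonzero value. The kernel of $G$ is
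$$x_1=x_2=\sum_j x_j=\sum_j z_jx_j=0,$$
which has dimension $n-4$. So $\det G=0$, but (2) gives $g(k+e_1)=0$ for all $k$, that is, $g\equiv0$. By the gauge freedom such a potential exists for every $a$.

## 3 Compatibility of LBT

It is convenient to treat a wider class of problems. Let $K(k)$, $k\in\Lambda_0$, be arbitrary generic subspaces of dimension $c$, $1\le c\le n-1$, with Plücker coordinates $\Delta_J(k)$. Consider
$$g[k]:=\big(g(k+e_1),\dots,g(k+e_n)\big)\in K(k).\tag{4}$$
Equation (2) is the case $K=\ker G$.

A *simplex* is a set $S=\{y\in\Lambda_1:y\ge k\}$, with $k\in\mathbb Z^n$ and the inequality read componentwise. Its *face* $S_J$ consists of the points with $y_l=k_l$ for all $l\notin J$. A solution on $S$ is a function satisfying (4) at all $z\in\Lambda_0$ with $z\ge k$.

Let $|J|=c$ and put $\delta(y)=\sum_{l\notin J}(y_l-k_l)$. If $y_l>k_l$ for some $l\notin J$, the relation (P2) at $y-e_l$ supported on $Jl$ expresses $g(y)$ through values with smaller $\delta$. So a solution on $S$ is determined by its values on $S_J$.

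We call (4) *compatible* if these values can be prescribed freely, for every simplex and every $J$. The general solution then depends on an arbitrary function of $c-1$ variables. Moreover, every solution on a simplex extends to all of $\Lambda_1$. Indeed, we can pass from $k$ to $k-e_j$ by extending the data on a face $S_J$ with $j\in J$, and such steps exhaust the lattice.

**The local condition.** For $x\in\Lambda_{-1}$, $|I|=c+2$ and $i\in I$, the relation at $x+e_i$ supported on $I\setminus i$ is $R_i=0$, where
$$R_i=\sum_{j\in I\setminus i}(-1)^{\nu(i,I)+\nu(j,I\setminus i)}\,\Delta_{I\setminus\{i,j\}}(x+e_i)\,g(x+e_i+e_j).$$
The sign is antisymmetric in $i,j$. Hence $\sum_i\mu_iR_i$ vanishes identically in $g$ if and only if
$$\mu_i\,\Delta_{I\setminus\{i,j\}}(x+e_i)=\mu_j\,\Delta_{I\setminus\{i,j\}}(x+e_j)\qquad(i\ne j).\tag{5}$$
A nontrivial solution of (5) has all $\mu_i\ne0$. It exists if and only if the prescribed ratios $\mu_j/\mu_i$ multiply to 1 around every triple in $I$. So (5) is solvable for all $x$ and $I$ exactly when
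$$\frac{\Delta_{Ll}(x+e_i)}{\Delta_{Ll}(x+e_j)}\cdot\frac{\Delta_{Li}(x+e_j)}{\Delta_{Li}(x+e_l)}\cdot\frac{\Delta_{Lj}(x+e_l)}{\Delta_{Lj}(x+e_i)}=1\tag{6}$$
for all $x\in\Lambda_{-1}$, $|L|=c-1$ and distinct $i,j,l\notin L$.

**Necessity of (6).** Suppose that (4) is compatible, and fix $x$ and $I$. Consider the $\binom{c+3}2$ values $g(x+e_i+e_j)$ with $i,j\in I$. Each point $x+e_i$ supplies two independent relations among them, so there are $2c+4$ relations in all.

By compatibility the common solution space has dimension at least $\binom{c+1}2=\binom{c+3}2-(2c+3)$. The relations are therefore linearly dependent. The value $g(x+2e_i)$ occurs only in the relations at $x+e_i$, so the dependence has the form $\sum\mu_iR_i=0$. This gives (6).

**Sufficiency of (6).** Assume (6) and prescribe $g$ on $S_J$. Suppose that $g$ has been defined for $\delta<s$ and satisfies (4) at all $z\geq k$ with $\delta(z)<s-1$. Let $\delta(y)=s$. Each $l\notin J$ with $y_l>k_l$ proposes a value of $g(y)$.

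To compare the proposals of $l$ and $l'$, take $x=y-e_l-e_{l'}$ and $I=Jll'$. For $i\in J$ we have $\delta(x+e_i)=s-2$, so $R_i=0$. The identity $\sum\mu_iR_i=0$ becomes $\mu_lR_l+\mu_{l'}R_{l'}=0$. The two proposals are given by $R_{l'}=0$ and $R_l=0$, so they agree. The relations supported on the sets $Jl$ define $K(z)$, so (4) now holds for $\delta(z)=s-1$. This completes the induction.

**Solution of (6).** We show that (6) holds if and only if there are nowhere vanishing functions $\tau^{(m)}$ on $\Lambda_m$, $0\le m\le c$, such that
$$\Delta_J(k)=\prod_{N\subset J}\tau^{(|N|)}(k+e_N).\tag{7}$$

Take the free module over $\mathbb Z[u_1,\dots,u_n]$ with basis $[J]$, $|J|=c$. With one more indeterminate $t$, define a linear map by $\pi[J]=\prod_{j\in J}(t+u_j)$. It annihilates the elements
$$(u_i-u_j)[Ll]+(u_j-u_l)[Li]+(u_l-u_i)[Lj].\tag{8}$$
We claim that they generate $\ker\pi$. This is clear for $c=0$, and we proceed by induction on $c$.

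Let $\sum p_J[J]\in\ker\pi$. Setting $t=-u_n$ gives
$$\sum_{J\not\ni n}p_J\prod_{j\in J}v_j=0,\qquad v_j=u_j-u_n.$$
This is a relation among monomials in the independent variables $v_j$. Such relations are generated by the pairwise ones. Passing from one $J$ to another by single exchanges, we see that they are generated by the elements $v_j[Li]-v_i[Lj]$.

Each of these is the part of (8), with $l=n$, that does not involve $[Ln]$. After subtracting multiples of (8), we may thus assume that only sets $J\ni n$ occur. Division by $t+u_n$ leaves the same problem for $(n-1,c-1)$, with $u_n$ as a parameter. The claim follows. Clearing denominators extends it to Laurent polynomial coefficients.

Now let $A$ be the free abelian group on the symbols $u^k[J]$, $k\in\Lambda_0$. Define a homomorphism $D:A\to\mathbb C^*$ by $D(u^k[J])=\Delta_J(k)$. Condition (6) says that $D=1$ on all the elements $u^x\cdot(8)$, $x\in\Lambda_{-1}$. By the claim, this means that $D$ factors through $\pi$. Here
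$$\pi(u^k[J])=\sum_{N\subset J}u^{k+e_N}\,t^{\,c-|N|}.$$
Since $\mathbb C^*$ is divisible, a homomorphism on $\pi(A)$ extends to the free abelian group on all monomials $u^yt^{c-m}$ with $y\in\Lambda_m$. Calling its values $\tau^{(m)}(y)$, we obtain (7). Conversely, (7) says that $D$ factors through $\pi$, so it implies (6).

It remains to ask when the products (7) are Plücker coordinates. Substitute (7) into (P1). The factors with $|N\setminus L|\le1$ are common to the three terms. What is left says that, for every $|L|=c-2$,
$$T_L(y)=\prod_{N\subset L}\tau^{(|N|+2)}(y+e_N)\quad\text{satisfies (1) for }i,j,l,m\notin L,\tag{9}$$
where $y\in\Lambda_2$. We have proved the following.

**Theorem 1.** *For generic subspaces $K(k)$ of any dimension $1\le c\le n-1$, these are equivalent:*

1. *the linear problem (4) is compatible;*
2. *the relations (6) hold;*
3. *the Plücker coordinates have the form (7).*

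*The collections $\tau^{(0)},\dots,\tau^{(c)}$ which occur are exactly the nowhere vanishing solutions of the coupled Hirota equations (9).*

The factor $\tau^{(0)}$ normalizes the Plücker vector, and $\tau^{(1)}$ rescales $g$. For $c=2$, (9) is HBDE itself. For $c\ge3$ we obtain solutions by taking either $\tau^{(2)}$ or $\tau^{(c)}$ to be a $\tau$ function and all the other factors equal to 1. A further family is $\Delta_J=\det(w_j(k_j))_{j\in J}$, where the $w_j$ are arbitrary sequences of vectors of $\mathbb C^c$ in general position. For these, each ratio in (6) equals 1.

We return to the LBT. Let $\mathrm{Pf}_R(k)$ be the Pfaffian of the principal submatrix of $G(k)$ indexed by $R$. Call $f$ *regular of order $2r$*, where $2\le 2r\le n-1$, if $\mathrm{Pf}_R(k)\ne0$ for all $k$ and all $|R|=2r$.

For such $f$, the rank of $G$ is $2r$ exactly when the Pfaffians of order $2r+2$ vanish. In that case the $r$th power of the two-form of $G$ is the Plücker vector of its row space. So $\ker G$ is generic, with $\Delta_J=\pm\mathrm{Pf}_{[n]\setminus J}$ and signs independent of $k$. Theorem 1 now gives the equations that replace $\det G=0$.

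**Corollary.** *Let $f$ be regular of order $2r$. The LBT is compatible, with $c=n-2r$, if and only if*
$$\mathrm{Pf}_R(k)=0\qquad(|R|=2r+2),\tag{10}$$
$$\frac{\mathrm{Pf}_{Nij}(x+e_i)}{\mathrm{Pf}_{Nij}(x+e_j)}\cdot\frac{\mathrm{Pf}_{Njl}(x+e_j)}{\mathrm{Pf}_{Njl}(x+e_l)}\cdot\frac{\mathrm{Pf}_{Nli}(x+e_l)}{\mathrm{Pf}_{Nli}(x+e_i)}=1\qquad(|N|=2r-2)\tag{11}$$
*for all $k\in\Lambda_0$, $x\in\Lambda_{-1}$ and distinct $i,j,l\notin N$.*

For $r=1$, (10) is HBDE. In this case (11) is an identity, because $\mathrm{Pf}_{ij}(x+e_i)=\pm f(x+\mathbf 1-e_j)$. This explains why the determinant suffices for $n=4$.

For odd $n$ the determinant vanishes identically, and for $2r=n-1$ the whole condition is (11). It is then equivalent to the existence of a single nonzero wave function, since for $c=1$ a nonzero solution vanishes nowhere.

## 4 Factorization of LBT through HBDE

The method of [3] varies the wave function and the potential in turn. We now ask how much freedom the two can have together.

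Let $\mathcal F$ and $\mathcal G$ be vector spaces of functions with $g\prec f$ for all $f\in\mathcal F$ and $g\in\mathcal G$. They may be finite dimensional, and no compatibility is assumed. For $k\in\Lambda_0$ and $y\in\Lambda_{n-1}$ put
$$Q(k)=\{g[k]:g\in\mathcal G\},\qquad P(y)=\{(f(y-e_j))_{j\in[n]}:f\in\mathcal F\}.$$
We say that $(\mathcal F,\mathcal G)$ has *type $(p,q)$*, where $p,q\ge1$, if all $P(y)$ are generic of dimension $p$ and all $Q(k)$ are generic of dimension $q$.

Let $|I|=n-1$. By (3), the projections of $Q(k)$ and $P(k+e_I)$ to $\mathbb C^I$ are orthogonal for the form in (P3). Their dimensions are $\min(q,n-1)$ and $\min(p,n-1)$. Hence
$$p+q\le n-1.\tag{12}$$

Suppose that equality holds. Then (P3) gives
$$\Delta^Q_J(k)\propto\Delta^P_{I\setminus J}(k+e_I)\qquad(J\subset I,\ |J|=q).\tag{13}$$
Consider two neighbours $w=z+e_j$ and $w'=z+e_l$ in $\Lambda_q$. Choose disjoint sets $L,M\subset[n]\setminus\{j,l\}$ with $|L|=q-1$ and $|M|=p-1$. Taking $I=L\cup M\cup\{j,l\}$ and $k=z-e_L$ in (13), we get
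$$\frac{\Delta^Q_{Ll}(z-e_L)}{\Delta^Q_{Lj}(z-e_L)}=\frac{\Delta^P_{Mj}(z+e_{Mjl})}{\Delta^P_{Ml}(z+e_{Mjl})}.\tag{14}$$
The left side does not involve $M$, and the right side does not involve $L$. Two sets $L$ that differ in one element leave exactly $p-1$ indices for a common $M$. So (14) is independent of both $L$ and $M$. We denote it by $\omega(w,w')$. Clearly $\omega(w',w)=\omega(w,w')^{-1}$.

The product of $\omega$ around every triangle of neighbours is 1. There are two kinds of triangle.

* For $z+e_j,\ z+e_l,\ z+e_m$, use the left side of (14) with one set $L$ avoiding $j,l,m$. Such a set exists since $q-1\le n-3$, and the product telescopes.
* For $z-e_j,\ z-e_l,\ z-e_m$, use the right side with one set $M$ avoiding $j,l,m$. All three ratios are then taken at the point $z+e_M$, and the product again telescopes.

Now identify $\Lambda_q$ with $\mathbb Z^{n-1}$ through the basis $e_j-e_n$. Every elementary square is a union of two triangles, and every pair of neighbours is an edge or a diagonal of such a square. Hence there is a nowhere vanishing $\tau$ on $\Lambda_q$ with $\omega(w,w')=\tau(w')/\tau(w)$. By (14),
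$$\Delta^Q_J(k)\propto\tau(k+e_J),\qquad \Delta^P_{J'}(y)\propto\tau(y-e_{J'}).\tag{15}$$

At least one of $p,q$ lies between 2 and $n-2$, and (P1) for that subspace is HBDE for $\tau$. By (P2), (15) gives $g\prec\tau\prec f$. Any $\tau$ function on $\Lambda_q$ with this property satisfies (15), which determines it up to a constant factor.

Conversely, let $\tau$ be any $\tau$ function on $\Lambda_q$, $1\le q\le n-2$. Put $p=n-1-q$ and
$$\mathcal G_\tau=\{g\text{ on }\Lambda_1:g\prec\tau\},\qquad\mathcal F_\tau=\{f\text{ on }\Lambda_{n-2}:\tau\prec f\}.$$
By (P1) and (P2), $g\prec\tau$ is the problem (4) with $\Delta_J(k)=\tau(k+e_J)$. It has the form (7), so it is compatible. By inversion the same holds for $\tau\prec f$. Thus $(\mathcal F_\tau,\mathcal G_\tau)$ has the Plücker coordinates (15). These satisfy (13), and (P3) gives $g\prec f$.

**Theorem 2.** *A family of Bäcklund pairs of type $(p,q)$ satisfies $p+q\le n-1$. If $p+q=n-1$, there is a $\tau$ function on $\Lambda_q$, unique up to a constant factor, with*
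$$g\prec\tau\prec f\qquad\text{for all }f\in\mathcal F,\ g\in\mathcal G.$$
*Conversely, for $1\le q\le n-2$ every $\tau$ function on $\Lambda_q$ gives a family $(\mathcal F_\tau,\mathcal G_\tau)$ of type $(n-1-q,q)$, and both of its defining linear problems are compatible.*

For $n=4$ the extremal types are $(1,2)$ and $(2,1)$, and $\tau$ is $f$ or $g$ itself. When $p,q\ge2$, the function $\tau$ lives on an intermediate hyperplane which does not appear in (2). Notice that $p$ potentials and $q$ wave functions are enough to produce it. They then extend to families depending on arbitrary functions of $p-1$ and $q-1$ variables.

## 5 Solutions in Higher Dimensions

We now determine all members of $\mathcal G_\tau$. For $q=1$ they are the multiples of $\tau$, so let $q\ge2$.

Let $\phi_1,\dots,\phi_{q-1}$ be functions on $\Lambda_{q-1}$ with $\phi_\alpha\prec\tau$. This is the ordinary three-term linear problem of HBDE, and it is compatible with $c=2$. For $y\in\Lambda_1$ and $|N|=q-1$ define the Casoratian
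$$C(y)=\tau(y+e_N)^{2-q}\,\det\big[\phi_\alpha(y+e_N-e_l)\big]_{1\le\alpha\le q-1,\ l\in N}.\tag{16}$$

**The Casoratians are solutions.** Fix $k\in\Lambda_0$. By (P1) there are vectors $X_1,\dots,X_n\in\mathbb C^q$ with $\det X_J=\tau(k+e_J)$. We claim that there are $v_\alpha\in\mathbb C^q$ with
$$\phi_\alpha(k+e_N)=\det(v_\alpha,X_N)\qquad(|N|=q-1).$$
Choose $v_\alpha$ so that this holds for the $q$ subsets $N$ of one $q$ element set $J_0$. Both sides obey the same three-term relations, the right side being a set of minors. If $l\in N\setminus J_0$, there are two indices $i,j\in J_0\setminus N$. The relation for $\{i,j,l\}$ expresses the value at $N$ through values with smaller $|N\setminus J_0|$. The claim follows by induction.

Let $j\notin N$ and $J=Nj$, and expand $v_\alpha=\sum_{l\in J}v_{\alpha l}X_l$. Then
$$\phi_\alpha(k+e_{J\setminus l})=(-1)^{\nu(l,J)}\,v_{\alpha l}\,\tau(k+e_J),$$
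and (16) becomes
$$C(k+e_j)=(-1)^{q(q-1)/2}\det(X_j,v_1,\dots,v_{q-1}).\tag{17}$$
Two sets $N$ that differ in one element both avoid some $j$, since $q\le n-2$. So (17) shows that (16) is independent of $N$. Since (17) is linear in $X_j$, the vector $C[k]$ lies in the row space of $X$. Thus $C\prec\tau$.

**The Casoratians span.** Take a simplex $S=\{y\in\Lambda_1:y\ge k\}$ and put $S'=\{x\in\Lambda_{q-1}:x\ge k\}$. Let $J=\{1,\dots,q\}$ and $N=\{1,\dots,q-1\}$, and fix $y\in S_J$.

For $j\in N$ prescribe $\phi_j\prec\tau$ on the edge $S'_{\{j,n\}}$ to be 1 at the point with $x_j=y_j$ and 0 elsewhere. Then $\phi_j$ vanishes on the smaller simplex $\{x\in S':x_j>y_j\}$, whose Cauchy data are zero.

On the other hand, $\phi_j$ has no zero on the layer $\{x\in S':x_j=y_j\}$. Two neighbours in this layer occur in one vector $\phi_j[z]$ whose $j$th component vanishes. A nonzero vector of a generic plane has at most one zero component. So the nonzero value spreads through the connected layer.

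Let $C_y$ be the Casoratian of these $\phi_j$, and let $y'\in S_J$. If $y'_j>y_j$ for some $j\in N$, row $j$ of (16) vanishes at $y'$. At $y'=y$ the matrix is diagonal with nonzero entries. The matrix $(C_y(y'))$ is therefore triangular with nonzero diagonal. Hence the $C_y$ span all functions on $S_J$, and so all solutions on $S$.

**Compatible potentials of every rank.** Let $q=n-2r$ and $p=2r-1$. For $f\in\mathcal F_\tau$, the matrix $G(k)$ lies in the space $W_k$ of antisymmetric matrices annihilating $Q(k)$. This space has dimension $\binom{2r}2$.

By compatibility, the restrictions of $\mathcal F_\tau$ to the points $k+\mathbf 1-e_i-e_j$, $i\le j$, form a space of dimension $\binom{p+1}2=\binom{2r}2$. The values with $i=j$ are determined by the others, because $P$ is generic and $p<n$. So $f\mapsto G(k)$ maps $\mathcal F_\tau$ onto $W_k$. Outside the zero set of a nonzero polynomial, an element of $W_k$ has kernel exactly $Q(k)$.

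The space $\mathcal F_\tau$ is complete and metrizable under pointwise convergence. By Baire's theorem, a dense set of $f$ avoids these countably many zero sets and vanishes nowhere. For such $f$ we have $\ker G(k)=Q(k)$ for all $k$. We arrive at the following result.

**Theorem 3.** *Let $\tau$ be a $\tau$ function on $\Lambda_q$, $1\le q\le n-2$.*

1. *For $q\ge2$, a function belongs to $\mathcal G_\tau$ if and only if on every finite set it agrees with a linear combination of Casoratians (16). The inverted statement describes $\mathcal F_\tau$.*
2. *If $q=n-2r$, a dense set of $f\in\mathcal F_\tau$ consists of nowhere vanishing solutions of (10) and (11), regular of order $2r$, whose space of wave functions is exactly $\mathcal G_\tau$.*

These potentials depend on an arbitrary $\tau$ function and an arbitrary function of $2r-2$ variables. For $r\ge2$ they do not satisfy HBDE, since $G$ has rank greater than 2. For even $n$, the choice $q=1$ gives solutions of the original equation $\det G=0$ that depend on an arbitrary function of $n-3$ variables.

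As an explicit example take $a_{ij}=z_i-z_j$ and
$$f(k)=\sum_\alpha\gamma_\alpha\prod_jA_\alpha(z_j)^{-k_j},\qquad g(k)=\sum_\beta\gamma'_\beta\prod_j\left(\frac{B_\beta(z_j)}{\prod_{l\ne j}(z_j-z_l)}\right)^{k_j}.$$
Here $\gamma_\alpha,\gamma'_\beta$ are arbitrary constants. The $A_\alpha$ and $B_\beta$ are any polynomials, nonzero at the $z_j$, of degrees at most $p-1$ and $q-1$, where $p+q=n-1$. Equation (2) follows from $\sum_j h(z_j)/\prod_{l\ne j}(z_j-z_l)=0$ for $\deg h\le n-2$. For $n=6$, every such sum with cubic $A_\alpha$ solves the trilinear Pfaffian equation.

We close by comparing these results with earlier work. The case $c=2$ of Theorem 1 is Doliwa's correspondence between Desargues maps and HBDE [6], and (6) is a relation of the Menelaus type introduced into this subject in [9]. The induction in §3 is the usual consistency argument for lattice equations. Linear relations on simplices and their curvature were studied by Novikov and Dynnikov [10]. The criterion for general $c$, the factorization (7) and the system (9) appear to be new.

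It is known that KP $\tau$ functions satisfy relations of the form (3) [7, 8], and that Casoratians of wave functions give iterated Darboux transformations [11]. Theorems 2 and 3 supply the converse. An extremal family must come from a $\tau$ function, and linear combinations of Casoratians exhaust it, although such combinations need not solve HBDE.

Our hypotheses exclude vanishing Plücker coordinates. Theorem 1 applies to linear problems with arbitrary coefficients, while Theorem 2 uses the antisymmetry of $a$ and classifies only the case of equality in (12). We do not claim that Theorem 3 gives every solution of (10) and (11).

## References

1. R. Hirota, J. Phys. Soc. Jpn. **50** (1981) 3785.
2. T. Miwa, Proc. Japan Acad. **58A** (1982) 9.
3. N. Shinzawa and S. Saito, *A symmetric generalization of linear Bäcklund transformation associated with the Hirota bilinear difference equation*, solv-int/9801002.
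4. N. Shinzawa, *Symmetric linear Bäcklund transformation for discrete BKP and DKP equations*, solv-int/9907016.
5. S. Saito, *An extension of the Hirota bilinear difference equation*, Theor. Math. Phys. **118** (1999) 369.
6. A. Doliwa, *Desargues maps and the Hirota–Miwa equation*, arXiv:0906.1000; *The affine Weyl group symmetry of Desargues maps and of the non-commutative Hirota–Miwa system*, arXiv:1006.3380.
7. Y. Ohta, R. Hirota, S. Tsujimoto and T. Imai, J. Phys. Soc. Jpn. **62** (1993) 1872.
8. O. Lipan, P. B. Wiegmann and A. Zabrodin, *Fusion rules for quantum transfer matrices as a dynamical system on Grassmann manifolds*, solv-int/9704015.
9. B. G. Konopelchenko and W. K. Schief, J. Phys. A **35** (2002) 6125.
10. S. P. Novikov and I. A. Dynnikov, *Discrete spectral symmetries of low-dimensional differential operators and difference operators on regular lattices and two-dimensional manifolds*, math-ph/0003009.
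11. J. J. C. Nimmo, *Darboux transformations and the discrete KP equation*, J. Phys. A **30** (1997) 8693.
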